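\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{innercustomcor}{Corollary}
\newenvironment{customcor}[1]
  {\renewcommand\theinnercustomcor{#1}\innercustomcor}
  {\endinnercustomcor}

\newcommand{\Cstar}{C^{*}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\limone}{\varprojlim\nolimits^{1}}

\title{The Topology of Cuntz Classes in Pure $\Cstar$-Algebras}
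\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a pure $\Cstar$-algebra, not assumed to be simple, unital, separable, or finite. We prove that the positive elements of $A$ in a given soft Cuntz class form an absolute retract, hence a contractible space. This space is homeomorphic to $\ell^2$ if $A$ is separable and the class is nonzero. If $A$ is stable, no other class is contractible. Under a tracial index condition, we also determine the weak homotopy type of every remaining class. In particular, a Cuntz class in a non-simple pure algebra can have uncountably many path components.
\end{abstract}
\maketitle

\section{Introduction}

In a sufficiently regular $\Cstar$-algebra, the homotopy groups of a Murray-von Neumann class of projections are given by $K$-theory. This was shown by Zhang for simple non-elementary algebras of real rank zero and stable rank one \cite{Zhang}, and it follows for $\Z$-stable algebras from the $K$-stability theorem of Jiang \cite{Jiang,Hua}. Evington, Hua, Schafhauser, Seth, Tikuisis, and White have since obtained $K$-stability for unital, simple, and pure algebras whose quasitraces are traces \cite{EHSSTW}.

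Toms began the corresponding study of the Cuntz class of a positive element $a\in A_+$, that is, of the metric space
\[S_a=\{b\in A_+:b\sim a\}.\]
He proved path-connectedness, and then the vanishing of the homotopy groups of noncompact classes, for certain simple algebras of real rank zero \cite{Toms1,Toms2}. Ouseph and Toms showed that noncompact classes in unital, simple, and $\Z$-stable algebras are contractible \cite{OT1}. Their contraction uses the tensor factor $\Z$ at every step. For pure algebras, whose Cuntz semigroups are almost unperforated and almost divisible \cite{Winter}, they recently proved that $S_a$ is path-connected when $A$ is unital, simple, and separable \cite{OT2}.

We remove these three hypotheses and pass from path-connectedness to the homeomorphism type. Without simplicity, the role of noncompactness is played by softness: $x\in\Cu(A)$ is \emph{soft} if for each $x'\ll x$ there is $k\in\N$ with $(k+1)x'\le kx$ \cite[Definition~5.3.1]{APT}. This is the weakest of the notions of softness compared in \cite{TV}. It holds for all noncompact classes in simple algebras and for all classes in purely infinite algebras.

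\begin{customthm}{I}\label{thm:main}
Let $A$ be a pure $\Cstar$-algebra and let $a\in A_+$.
\begin{enumerate}[label=(\roman*)]
\item If $[a]$ is soft, then $S_a$ is an absolute retract. In particular, it is contractible.
\item If $[a]$ is soft and nonzero and $A$ is separable, then $S_a$ is homeomorphic to $\ell^2$.
\item If $[a]$ is not soft and $A$ is stable, then some map $S^2\to S_a$ is not null-homotopic.
\end{enumerate}
\end{customthm}

A class in a non-simple algebra may be neither soft nor compact. To describe such classes, let $I_t$ be the closed ideal generated by $a(t-a)_+$, for $t>0$. The image of $a$ in $A_t=A/I_t$ has a support projection $p_t\in A_t$. Put $B_t=p_tA_tp_t$, let $P_t$ be the Murray-von Neumann class of $p_t$ in $A_t$, and let $P_a=\varprojlim P_t$. All inverse limits are taken as $t\to0$.

We call $A$ \emph{balanced} if
\[d(1-T^*T)=d(1-TT^*)\]
for every contraction $T\in 1+A\otimes\K$ and every lower semicontinuous dimension function $d$, with infinite values allowed. Examples include algebras of stable rank one, $C(Y)$-algebras with fibers of stable rank one, and inductive limits of these. In a balanced algebra, each $b\in S_a$ has a support projection in each $A_t$, which defines a \emph{support map} $\sigma:S_a\to P_a$.

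\begin{customthm}{II}\label{thm:support}
Let $A$ be a pure and balanced $\Cstar$-algebra. For every $a\in A_+$, the support map $\sigma:S_a\to P_a$ is a weak homotopy equivalence.
\end{customthm}

\begin{customcor}{III}\label{cor:K}
In Theorem~\ref{thm:support}, suppose that $a\oplus c\precsim f$ for some $c,f\in A_+$ with $a$ in the closed ideal generated by $c$. (This is automatic if $A$ is stable.) Then $\pi_0(S_a)\cong\limone K_1(B_t)$, and for $k\ge1$ there is an exact sequence
\[0\longrightarrow\limone K_{k+1}(B_t)\longrightarrow\pi_k(S_a,a)\longrightarrow\varprojlim K_k(B_t)\longrightarrow0.\]
\end{customcor}

These results contain the theorem of \cite{OT2} and compute all homotopy groups in its setting. Indeed, let $A$ be unital, simple, separable, and pure, and suppose $[a]$ is not soft. Then $A$ is not purely infinite, so it has stable rank one \cite{Lin}, and $a$ has a support projection $p\in A$. If $p=1$, then $S_a$ is convex. Otherwise, Corollary~\ref{cor:K} with $c=1-p$ shows that $S_a$ is path-connected with $\pi_k(S_a)\cong K_k(A)$ for $k\ge1$.

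Two examples show the limits of these statements. Path-connectedness fails in a unital, separable, and nuclear pure algebra, and Theorem~\ref{thm:support} fails without balance even when $\sigma$ is defined. We do not determine the homotopy type of classes that are not soft in algebras that are not balanced.

To prove Theorem~\ref{thm:main}, we observe that $\{b\in A_+:b\precsim a\}$ is a retract of $A_+$ and show that $S_a$ is homotopy dense in it. This amounts to raising the rank of a continuous family of positive elements by a small perturbation, without ever exceeding $[a]$. We alternate two operations which together recover a fixed proportion of the missing rank. All comparisons are made pointwise, so we do not need $C(X,A)$ to be pure. Theorem~\ref{thm:support} does use the pureness of $C(X,A)$, which Seth and Vilalta proved when every quotient of $A$ is stably finite \cite{SV}.

Section~\ref{sec:prelim} collects the background on Cuntz semigroups and infinite-dimensional topology. Section~\ref{sec:filling} carries out the rank construction, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:balanced} develops lifting results for balanced algebras, from which Section~\ref{sec:support} derives Theorem~\ref{thm:support} and Corollary~\ref{cor:K}. The examples are in Section~\ref{sec:examples}.

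\section{Preliminaries}\label{sec:prelim}

We refer to \cite{APT,GP} for the Cuntz semigroup. Ideals are closed and two-sided, $\Her(a)=\overline{aAa}$, and functional calculus takes place in the unitization when necessary. A \emph{dimension function} is a map $d:\Cu(A)\to[0,\infty]$ preserving zero, addition, order, and suprema of increasing sequences. These are the maps $d_\tau$ induced by lower semicontinuous $2$-quasitraces $\tau$ \cite{ERS}. We write $d(b)=d([b])$, and $\widehat x$ denotes the rank function $d\mapsto d(x)$.

The following facts hold in every $\Cstar$-algebra. The first two are standard forms of R{\o}rdam's lemma. For the others, see \cite[Section~7]{RW} and \cite[Proposition~5.1.1]{Robert}.
\begin{enumerate}[label=(C\arabic*)]
\item If $b,c\in A_+$, $t,\delta\ge0$, and $b\le c+\delta$, then $(b-t-\delta)_+\precsim(c-t)_+$. Hence sets of the form $\{b:[b]\le x\}$ are closed in $A_+$, and sets of the form $\{b:w\ll[b]+z\}$ are open.
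\item If $b\precsim c$ and $\eps>0$, then $(b-\eps)_+=w^*w$ with $ww^*\in\Her((c-\delta)_+)$ for some $w$ and some $\delta>0$. Hence, if $y'\ll y\le[c]$, there is $b\in\Her(c)_+$ with $y'\ll[b]\le y$.
\item If $x'\ll x\le y$, there is $z$ with $x'+z\le y\le x+z$.
\item If $x'\ll x\le y+z$, there is $v$ with $v\le x$, $v\le z$, and $x'\le y+v$.
\end{enumerate}

Pureness passes to stabilizations, quotients, and hereditary subalgebras. A pure algebra has the following properties, by \cite[Proposition~6.2]{ERS} and by the multiplication of $\Cu(\Z)$ on $\Cu(A)$ constructed in \cite[Section~7.3]{APT}.
\begin{enumerate}[label=(P\arabic*)]
\item If $\widehat x\le\lambda\widehat y$ for some $0<\lambda<1$, then $x\le y$.
\item For $x\in\Cu(A)$ and real $\lambda>0$, there is a soft class $\lambda\cdot x$ of rank $\lambda\widehat x$. If $\mu<\lambda$ and $x'\ll x$, then $\mu\cdot x'\ll\lambda\cdot x$.
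\end{enumerate}
By (P1), a class $x$ is soft exactly when each $x'\ll x$ satisfies $\widehat{x'}\le\lambda\widehat x$ for some $\lambda<1$.

For $x\in\Cu(A)$, put $L_x=\{b\in A_+:[b]\le x\}$. Absolute retracts are always taken for the class of metrizable spaces.

\begin{lemma}\label{lem:L}
The space $L_x$ is a complete absolute retract. If $Y\subseteq L_x$ is compact and $\eps>0$, there is $x'\ll x$ with $[(b-\eps)_+]\le x'$ for all $b\in Y$.
\end{lemma}

\begin{proof}
By (C1), $L_x$ is closed, and $b\mapsto(b-\operatorname{dist}(b,L_x))_+$ retracts $A_+$ onto it. The convex set $A_+$ is an absolute retract by Dugundji's theorem. For the second claim, take a finite $\eps/2$-net $(b_i)$ in $Y$ and choose $x'\ll x$ above each $[(b_i-\eps/2)_+]$.
\end{proof}

A closed subset $Z$ of a metric space $L$ is a \emph{$Z$-set} if, for every $k$, each map $[0,1]^k\to L$ is a uniform limit of maps into $L\setminus Z$. A subset $S$ is \emph{homotopy dense} if there is a homotopy $H_t:L\to L$ with $H_0=\mathrm{id}$ and $H_t(L)\subseteq S$ for $t>0$. Let $Q$ denote the Hilbert cube.

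\begin{theorem}[Toru\'nczyk \cite{Tor1,Tor2}, Anderson \cite{Anderson}]\label{thm:top}
Let $L$ be a complete metric absolute retract, and let $S\subseteq L$ be the complement of a countable union of $Z$-sets.
\begin{enumerate}[label=(\roman*)]
\item $S$ is homotopy dense in $L$ and is an absolute retract.
\item If $L$ is homeomorphic to $\ell^2$, then so is $S$.
\item Suppose that $L$ is separable and that, for all continuous maps $\eps:L\to(0,1)$ and $f_1,f_2,\ldots:Q\to L$, there are continuous $g_n:Q\to L$ with $\operatorname{dist}(g_n,f_n)\le\eps\circ f_n$ pointwise whose images form a discrete family. Then $L$ is homeomorphic to $\ell^2$.
\end{enumerate}
\end{theorem}

\section{Patching, Thinning, and Rank Filling}\label{sec:filling}

In this section, $A$ is pure and $X$ is a compact metric space of covering dimension less than $m\in\N$. The first lemma assembles local choices, with at most $m$ of them present at any point. Partitions of unity are used in a similar way in \cite{SV}.

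\begin{lemma}\label{lem:patch}
Let $c\in C(X,A)_+$ and $\eps>0$. For each $s\in X$, fix a neighborhood $U_s$ of $s$ and classes $y_s'\ll y_s\le[c(s)]$. Then there are $y\in\Her(c)_+$ with $\|y\|\le\eps$ and $0<\gamma\le\eps$ such that every $r\in X$ lies in some intersection $U_{s_1}\cap\dots\cap U_{s_l}$ with $1\le l\le m$ and
\[y'_{s_1}\le[(y(r)-\gamma)_+],\qquad [y(r)]\le y_{s_1}+\dots+y_{s_l}.\]
\end{lemma}

\begin{proof}
By (C2), choose $b_s\in\Her(c(s))_+$ with $y_s'\ll[b_s]\le y_s$. Since $c(s)b_sc(s)\sim b_s$, we may shrink $U_s$ so that $y_s'\ll[c(r)b_sc(r)]$ for $r\in U_s$. Take a finite partition of unity $(\phi_i)$, with $\phi_i$ supported in $U_{s(i)}$ and at most $m$ terms nonzero at any point. Let $y$ be a small positive multiple of $\sum_i\phi_i\,cb_{s(i)}c$. The upper bound is then clear. On the compact set $\{\phi_i\ge1/m\}$ we have $y'_{s(i)}\ll[y(r)]$, so (C1) gives a single $\gamma$ with $y'_{s(i)}\le[(y(r)-\gamma)_+]$ there. These finitely many sets cover $X$.
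\end{proof}

Only the rank of a cut-down survives a perturbation, while the full rank limits how much can be added. The next lemma either reduces the difference between the two or increases the former.

\begin{lemma}\label{lem:thin}
Let $f\in C(X,A)_+$, $\eps>0$, and $0<\kappa<1$. There are $h\in\Her(f)_+$ with $\|h-f\|\le3\eps$ and $0<\gamma\le\eps$ with the following property. Whenever $r\in X$ and $d(f(r))<\infty$, the numbers $\ell=d((f(r)-5\eps)_+)$ and $\Delta=d((h(r)-\gamma)_+)-\ell$ satisfy
\[\Delta\ge0\qquad\text{and}\qquad d(h(r))\le\ell+3\Delta/\kappa+m\kappa\,d(f(r)).\]
\end{lemma}

\begin{proof}
Let $c=\psi(f)$, where $\psi(t)=\min\{t,4\eps-t\}_+$. Apply Lemma~\ref{lem:patch} with
\[y_s=\kappa\cdot[(c(s)-\eps/8)_+],\quad y'_s=\tfrac\kappa2\cdot[(c(s)-\eps/4)_+],\quad U_s=\{r:\|c(r)-c(s)\|<\eps/8\}\]
to get $y$ and $\gamma$, and set $h=(f-2\eps)_++y$. We now suppress the point $r$. By (C1),
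\[\tfrac\kappa2\,d((c-\eps/2)_+)\le d((y-\gamma)_+)\qquad\text{and}\qquad d(y)\le m\kappa\,d(f).\]
The element $h$ dominates both $(f-2\eps)_+$ and the orthogonal sum $(f-4\eps)_++y$. Hence
\[d((f-3\eps)_+)\le\ell+\Delta\qquad\text{and}\qquad d((y-\gamma)_+)\le\Delta.\]
Since $\psi>\eps/2$ on $[2\eps,3\eps]$, we conclude that
\[d(h)\le d((f-3\eps)_+)+d((c-\eps/2)_+)+d(y)\le\ell+\Delta+2\Delta/\kappa+m\kappa\,d(f).\qedhere\]
\end{proof}

We next add a proportion of the missing rank. The added class must fit both inside $A$ and under the prescribed bound, so we need an approximate infimum of two ranks; compare \cite{APRT}.

\begin{lemma}\label{lem:fill}
Let $a\in A_+$ and $w\ll u\le[a]$, with $u$ soft. Given a continuous map $h:X\to L_u$ and $\gamma,\eta>0$, there are a continuous map $g:X\to L_u$ with $\|g-h\|\le\gamma$ and $\gamma'>0$ such that
\[d((g(r)-\gamma')_+)\ge d((h(r)-\gamma)_+)+\frac1{3m}\bigl(d(w)-d(h(r))-\eta\,d(u)\bigr)_+\]
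whenever $r\in X$ and $d(u)<\infty$.
\end{lemma}

\begin{proof}
Put $\delta=\gamma/5$ and $c=(4\delta-h)_+a(4\delta-h)_+$, and choose an integer $n\ge1/\eta$. Fix $s\in X$ and write $b=[(h(s)-\delta)_+]$. As $(h(s)-\delta)_++(4\delta-h(s))_+^2$ is invertible, we have $[a]\le b+[c(s)]$. By (C3), there is $z$ with
\[b+z\le u\le[h(s)]+z.\]
Thus $b+z\le b+[c(s)]$, and by induction $b+nz\le b+n[c(s)]$. Choose $z_1\ll z_2\ll z_3\ll z$ with $w\ll[h(s)]+z_1$. Applying (C4) to $nz_2\ll nz_3\le b+n[c(s)]$, we obtain $v'\ll v$ with
\[v\le nz_3,\qquad v\le n[c(s)],\qquad nz_1\le b+v'.\]
Set $y_s=\frac1{2mn}\cdot v$ and $y_s'=\frac1{3mn}\cdot v'$. Then $y'_s\ll y_s\le[c(s)]$ by (P1) and (P2). Let $U_s$ be the open set of those $r$ for which $\|h(r)-h(s)\|<\delta$ and $w\ll[h(r)]+z_1$.

Since $[(h(s)-2\delta)_+]+z_3\ll u$ and $u$ is soft, there is $\lambda_s<1$ such that, for $r\in U_s$ and every $d$,
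\begin{equation}\label{eq:upper}
d((h(r)-3\delta)_+)+m\,d(y_s)\le\lambda_s\,d(u).
\end{equation}
If $r\in U_s$ and $d(u)<\infty$, we also have
\begin{equation}\label{eq:lower}
3m\,d(y'_s)\ge d(z_1)-d(b)/n\ge d(w)-d(h(r))-\eta\,d(u).
\end{equation}

Apply Lemma~\ref{lem:patch} with tolerance $\delta$ to get $y$ and $\gamma'\le\delta$, and put $g=(h-3\delta)_++y$. By \eqref{eq:upper}, the rank of $g(r)$ is at most $(\max_j\lambda_{s_j})\widehat u$, so $[g(r)]\le u$ by (P1). Since $g$ dominates the orthogonal sum $(h-4\delta)_++y$, we have $(h-\gamma)_+\oplus(y-\gamma')_+\precsim(g-\gamma')_+$. The estimate now follows from \eqref{eq:lower}.
\end{proof}

\begin{proposition}\label{prop:dense}
Let $x\in\Cu(A)$ be soft, with $x\le[a]$ for some $a\in A_+$, and let $x_0\ll x$. Every continuous map $f:X\to L_x$ is a uniform limit of continuous maps $g:X\to L_x$ with $x_0\ll[g(r)]$ for all $r$. Consequently, $x$ is the class of an element of $A_+$.
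\end{proposition}

\begin{proof}
After replacing $f$ by a cut-down, Lemma~\ref{lem:L} lets us assume that $f$ maps into $L_{x_1}$, where $x_0\ll x_1\ll x_2\ll x_3\ll x$. Choose $0<\rho<1$ with $(1+5\rho)\widehat{x_3}\le\widehat x$, and set
\[w=(1+2\rho)\cdot x_1,\qquad u=(1+3\rho)\cdot x_2,\qquad\eta=\rho^2/32,\qquad\kappa=\eta/(2m).\]
Then $u$ is soft, $w\ll u$, and $x_1\le u\le x$.

Apply Lemma~\ref{lem:thin} to $f$, and then apply Lemma~\ref{lem:fill} to the resulting $h$ and $\gamma$, with $\eta/2$ in place of $\eta$. We get $f':X\to L_u$ within $4\eps$ of $f$ and $\gamma'>0$. Since $\kappa\le1/m$, whenever $d(u)<\infty$ we have
\begin{align*}
d((f'(r)-\gamma')_+)&\ge\ell+\Delta+\tfrac\kappa3\bigl(d(w)-\ell-3\Delta/\kappa-\eta\,d(u)\bigr)\\
&=\bigl(1-\tfrac\kappa3\bigr)d((f(r)-5\eps)_+)+\tfrac\kappa3\bigl(d(w)-\eta\,d(u)\bigr).
\end{align*}
Perform this step $N$ times, where $(1-\kappa/3)^N\le\eta$, each time taking $5\eps$ smaller than the preceding $\gamma'$. This produces $g':X\to L_u$, as close to $f$ as we wish, such that
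\begin{equation}\label{eq:almost}
d(g'(r))\ge d(w)-2\eta\,d(u)\qquad\text{whenever }d(u)<\infty.
\end{equation}

By (C2), there is $e\in A_+$ of arbitrarily small norm with $\frac\rho2\cdot x_2\le[e]\le\rho\cdot x_3$. Put $g=g'+e$. The rank of $g(r)$ is at most $(1+4\rho)\widehat{x_3}$, so $[g(r)]\le x$. We claim that $d(g(r))\ge(1+\rho)d(x_1)$ for every $d$. If $\rho\,d(x_2)\ge4d(x_1)$, this follows from $d(g(r))\ge d(e)$. Otherwise $d(x_2)$ is finite and $d(u)\le4d(x_2)\le16d(x_1)/\rho$, so it follows from \eqref{eq:almost}. Now (P1) gives $x_0\ll x_1\le[g(r)]$.

For the last statement, take $X$ to be a point, let $x_0$ run through a $\ll$-increasing sequence with supremum $x$, and apply Baire's theorem in $L_x$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $x=[a]$ be the supremum of a $\ll$-increasing sequence $(x_n)$. The sets $Z_n=\{b\in L_x:x_n\not\ll[b]\}$ are closed by (C1), and they are $Z$-sets by Proposition~\ref{prop:dense}. Since $S_a=L_x\setminus\bigcup_nZ_n$, the claim follows from Lemma~\ref{lem:L} and Theorem~\ref{thm:top}(i).

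(ii) By Theorem~\ref{thm:top}(ii), it suffices to verify the criterion of Theorem~\ref{thm:top}(iii) for $L_x$. Let $\eps$ and $(f_n)$ be given. Decreasing $\eps$, we may assume that it is $1$-Lipschitz. Put $\eps_n=\eps\circ f_n$ and $h_n=(f_n-\eps_n)_+$, and suppose that $g_j$ has been defined for $j<n$.

By Lemma~\ref{lem:L}, $h_n$ maps into $L_{x'}$ for some nonzero $x'\ll x$. Choose $0<\rho<1$ with $(1+2\rho)\widehat{x'}\le\widehat x$, and a nonzero $e\in A_+$ with $[e]\le\rho\cdot x'$. Then $x'+[e]\le x$. Being pure and nonzero, $\Her(e)$ is infinite-dimensional, so it contains infinitely many pairwise orthogonal positive elements of norm one. One of them, say $z$, has distance at least $1/3$ from the compact set
\[\{(g_j(r)-h_n(s))/\eps_n(s):j<n,\ r,s\in Q\}.\]
Put $g_n=h_n+\eps_nz$. This maps into $L_x$ and satisfies $\|g_n(s)-f_n(s)\|\le\eps_n(s)$. For $j<n$,
\[\|g_n(s)-g_j(r)\|\ge\eps_n(s)/3\ge\eps(g_n(s))/6.\]
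Thus the ball of radius $\eps(b)/20$ about any $b\in L_x$ meets at most one of the sets $g_n(Q)$.

(iii) As $[a]$ is not soft, there are $t>0$ and dimension functions $d_n$ with $d_n(a)=1$ and $d_n((a-2t)_+)\to1$. For a free ultrafilter $\omega$, the formula $d(y)=\sup_{y'\ll y}\lim_\omega d_n(y')$ defines a dimension function with $d((a-t)_+)=d(a)=1$. Let $J$ be the ideal on which $d$ vanishes.

Given $b\in S_a$, choose $\eps>0$ with $(a-t)_+\precsim(b-2\eps)_+$. If $b'\in S_a$ is within $\eps$ of $b$, then $d((b'-\eps)_+)=d(b')=1$, so $b'(\eps-b')_+\in J$. Taking support projections modulo $J$ therefore defines a continuous map on $S_a$. Its values lie in the ideal $D$ of $A/J$ generated by the support projection $p$ of $a+J$. Since $d$ induces a state on $K_0(pDp)\cong K_0(D)$, we have $[p]\ne0$ in $K_0(D)$.

Let $s_1,s_2$ be isometries with orthogonal ranges in the multiplier algebra of $A$. Map $S^2=\mathbb{CP}^1$ into $S_a$ by
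\[[\lambda:\mu]\longmapsto(\lambda s_1+\mu s_2)a(\lambda s_1+\mu s_2)^*,\qquad|\lambda|^2+|\mu|^2=1.\]
The resulting projection in $C(S^2,D)$ is equivalent to the tensor product of $p$ with the Bott projection. Its class in $K_0(C(S^2,D))\cong K_0(D)\oplus K_0(D)$ has Bott component $\pm[p]\ne0$, so it is not homotopic to a constant projection.
\end{proof}

\section{Balanced Algebras, Lifting, and Isotopy}\label{sec:balanced}

Let $A$ be balanced, $T\in1+A\otimes\K$, and $0<\theta\le1$. Applying the definition to the contraction $T\max\{T^*T,\theta\}^{-1/2}$ gives
\begin{equation}\label{eq:balance}
d((\theta-T^*T)_+)=d((\theta-TT^*)_+)\qquad\text{for every }d.
\end{equation}

\begin{proposition}\label{prop:balanced}
Balanced algebras are stably finite, and balance passes to quotients and inductive limits. If $Y$ is a compact Hausdorff space, every $C(Y)$-algebra whose fibers have stable rank one is balanced.
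\end{proposition}

\begin{proof}
The dimension function that is infinite on all nonzero classes shows that isometries in $1+A\otimes\K$ are unitary. Dimension functions pull back along $*$-homomorphisms, so the permanence properties follow from \eqref{eq:balance}, by lifting $T$ or by approximating it and using (C1).

For the last claim, let $T\in1+A\otimes\K$ be a contraction. In each fiber $T$ is a limit of invertibles, so $b=1-T^*T$ and $c=1-TT^*$ are Cuntz equivalent there. Let $e=\psi(b)$, where $0\le\psi\le1$ and $\psi$ vanishes near zero. By (C1), (C2), and compactness, there are a finite partition of unity $(\phi_i)$ on $Y$, elements $z_i$, and $\delta>0$ such that $z_i^*z_i=e$ and $z_iz_i^*\le e':=\min\{c/\delta,1\}$ over the support of $\phi_i$. A quasitrace $\tau$ is additive on commuting elements, so
\[\tau(e)=\sum_i\tau(\phi_iz_i^*z_i)=\sum_i\tau(\phi_iz_iz_i^*)\le\sum_i\tau(\phi_ie')=\tau(e')\le d_\tau(c).\]
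Hence $d_\tau(b)\le d_\tau(c)$, and equality follows by symmetry.
\end{proof}

In a stably finite algebra, a positive element with compact class has a spectral gap at zero \cite[Theorem~3.5]{BC}, and a projection is not equivalent to a proper subprojection. Thus the following holds in every quotient of a balanced algebra.
\begin{enumerate}[label=(F)]
\item If $[b]$ is compact and $c\sim b$, then $b$ and $c$ have Murray-von Neumann equivalent support projections. These are equal if $c\in\Her(b)$.
\end{enumerate}
In particular, $\sigma$ is well defined. To see that it is continuous, take $b\in S_a$ and choose $\eps$ with $p_t\precsim(b-2\eps)_+$ in $A_t$. If $b'\in S_a$ is within $\eps$ of $b$, then $(b'-\eps)_+\sim b'$ in $A_t$. By (F), the image of $b'$ has no spectrum in $(0,\eps)$.

For the rest of this section, $A$ is pure and balanced, $X$ is a compact metric space of dimension less than $m$, and $C=C(X,A)$. We regard elements of $A$ as constant functions. Seth and Vilalta proved that $C$ is pure when $A$ is pure and all its quotients are stably finite, and that pointwise subequivalence of $b,c\in(C\otimes\K)_+$ implies $[b]\le m[c]$ \cite[Theorem~A and Lemma~3.4]{SV}. By almost unperforation,
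\begin{equation}\label{eq:SV}
(m+1)[b(s)]\le[c(s)]\ \text{ for all }s\in X\quad\Longrightarrow\quad b\precsim c\ \text{ in }C.
\end{equation}

Balance provides a lower bound for approximate cokernels.

\begin{lemma}\label{lem:coker}
Let $a\precsim f$ in $A_+$. Let $k,G\in\Her(a)_+$ be orthogonal, and suppose that a positive contraction $k_1\in\Her(a)$ acts as a unit on both. For $x\in\overline{fA}$ and $0<\theta<1$, put $r=(\theta-xk^2x^*)_+^{1/2}$. Then $d(G)\le d(rfr)$ for every $d$.
\end{lemma}

\begin{proof}
By (C2), there are $z\in A$ and a positive contraction $u\in\Cstar(f)$ with $z^*z=(2k_1-1)_+$ and $uz=z$. The element $T=xkz^*+1-u$ of $1+\Her(f)$ satisfies
\[TzG=0\qquad\text{and}\qquad TT^*=xk^2x^*+(1-u)^2.\]
The first identity gives $G\sim zG^2z^*\precsim(\theta-T^*T)_+$. By the second, $l=(\theta-TT^*)_+\in\Her(f)$ satisfies $l^3\le lr^2l\sim rl^2r\precsim rfr$. Now apply \eqref{eq:balance}.
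\end{proof}

For $e\in A_+$, call $x\in C$ \emph{$e$-injective} if $x^*x+(1-e)_+$ is invertible. This is an open condition, and it says that $x$ is bounded below on the spectral subspace where $e\ge1$. If $e\in\Her(a)_+$, let $I(a,e)$ be the ideal of $A$ generated by $(1-e)_+a$. The next proof is modeled on stable range arguments; compare \cite{Rieffel}.

\begin{proposition}\label{prop:lift}
Let $a\in A_+$, $e\in\Her(a)_+$, and $f\in C_+$, with $a\precsim f(s)$ for all $s$.
\begin{enumerate}[label=(\roman*)]
\item Let $J\subseteq C(X,I(a,e))$ be an ideal of $C$. If $x\in\overline{fC}$ is $e$-injective modulo $J$, then there is an $e$-injective $x'\in\overline{fC}$ with $x'-x\in J$.
\item Let $I\subseteq I(a,e)$ be an ideal of $A$. If $x,x'\in\overline{fC}$ are $e$-injective and congruent modulo $C(X,I)$, then $Ux'(e-1)_+=x(e-1)_+$ for some $U$ that is connected to $1$ through invertible elements of $1+(\Her(f)\cap C(X,I))$.
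\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\Sigma$ be the set of states on the unitization of $C$ that vanish on $(1-e)_+$. An element $x'$ is $e$-injective exactly when $\omega(x'^*x')>0$ for all $\omega\in\Sigma$. For small $\mu>0$, the element $h=(3\mu-x^*x-(1-e)_+)_+$ lies in $J$, and $\omega(x^*x+h)\ge3\mu$ for $\omega\in\Sigma$.

For $0<\delta<1$, put $G=((1-\delta-e)_+a(1-\delta-e)_+-\delta)_+$. As $\delta\to0$, this converges to $(1-e)_+a(1-e)_+$, which generates $I(a,e)$. An approximate unit of $I(a,e)$ is also one for $C(X,I(a,e))$. Hence, for small $\delta$, the distance from $h$ to some finite sum of terms $y^*Gy$ with $y\in Ah^{1/2}\subseteq J$ is less than $\mu$. By (P2) and (C2), any cut-down of $G$ lies in the ideal generated by a cut-down $g$ of some $g_1\in A_+$ with $[g_1]\le\frac1{m+2}\cdot[G]$. We may therefore choose such $g$ and $g_1$, together with $y_1,\dots,y_N\in J$, so that
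\[\Bigl\|h-\sum_{i=1}^Ny_i^*gy_i\Bigr\|<\mu.\]
Let $k=\phi(e)$, where $0\le\phi\le1$, $\phi=0$ on $[0,1-\delta/2]$, and $\phi=1$ on $[1,\infty)$. Then $\omega(k)=1$ for $\omega\in\Sigma$. Functional calculus provides mutually orthogonal local units for $k$ and $G$ in $\Her(a)$, so Lemma~\ref{lem:coker} applies to this pair. Choose $0<\theta<1$ with $2(\theta\|g\|)^{1/2}\sum_i\|y_i\|\le\mu$.

Set $x_0=x$. Given $x_{i-1}\in\overline{fC}$, put $r=(\theta-x_{i-1}k^2x_{i-1}^*)_+^{1/2}$. By Lemma~\ref{lem:coker} and (P1), $(m+1)[g_1]\le[(rfr)(s)]$ for every $s$. By \eqref{eq:SV} and (C2), there is $w\in\overline{rfrC}\subseteq\overline{fC}\cap\overline{rC}$ with $w^*w=g$. In particular, $\|w^*x_{i-1}k\|^2\le\theta\|g\|$. Put $x_i=x_{i-1}+wy_i$. For $\omega\in\Sigma$,
\[\omega(x_i^*x_i)\ge\omega(x_{i-1}^*x_{i-1})+\omega(y_i^*gy_i)-2(\theta\|g\|)^{1/2}\|y_i\|.\]
Summing gives $\omega(x_N^*x_N)\ge\mu$, so we can take $x'=x_N$.

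(ii) Apply (i) over $X\times[0,1]$ to the segment from $x'$ to $x$, with $J=C_0(X\times(0,1),I)$. We obtain a path $(x_\lambda)$ of $e$-injective elements of $\overline{fC}$ from $x'$ to $x$ that is constant modulo $C(X,I)$. The element
\[1+(x_{\lambda'}-x_\lambda)\bigl(x_\lambda^*x_\lambda+(1-e)_+\bigr)^{-1}x_\lambda^*\]
lies in $1+(\Her(f)\cap C(X,I))$ and carries $x_\lambda(e-1)_+$ to $x_{\lambda'}(e-1)_+$. It is uniformly close to $1$ when $|\lambda'-\lambda|$ is small. Take $U$ to be a finite product of such elements.
\end{proof}

The last lemma shrinks $a$ while retaining enough room to apply Proposition~\ref{prop:lift}.

\begin{lemma}\label{lem:shrink}
For $a\in A_+$ and $t>0$, there is $a'\in\Her(a)_+$ with $(a-2t)_+\in\Her(a')$ such that:
\begin{enumerate}[label=(\roman*)]
\item $I(a,e)\subseteq I(a',e)$ for every $e\in\Her((a-4t)_+)_+$.
\item If $J$ is an ideal modulo which $[a]$ is compact and $a\precsim a'$, then $I_{t/2}\subseteq J$.
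\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi\ge0$ have open support $(t/2,2t)$, with $\psi(t)=1$. Almost divisibility and (C2) give orthogonal, Cuntz equivalent $c_1,c_2\in\Her(\psi(a))_+$ and $\delta>0$ with $[(\psi(a)-1/2)_+]\le3[(c_1-\delta)_+]$. Put $c=t\min\{c_1/\delta,1\}$. Then $c\le2a$, and $\|\pi(c)\|=t$ for every representation $\pi$ such that $t$ is in the spectrum of $\pi(a)$.

Let $b=a+c$ and $G=b(t-b)_+$. Proposition~\ref{prop:dense}, applied in $\Her(G)$, gives $r\in\Her(G)_+$ with $[r]=\frac12\cdot[G]$. Note that $r$ and $G$ generate the same ideal. Define $a'$ to be the orthogonal sum $(b-t)_++r$. Since $c$ annihilates $(a-2t)_+$, we have $(b-t)_+(a-2t)_+=(a-t)_+(a-2t)_+$, whence $(a-2t)_+\in\Her(a')$.

(i) Let $\pi$ be a representation with kernel $I(a',e)$, and let $H$ be the spectral subspace of $\pi(a)$ for $(0,4t)$. It reduces $\pi(b)$ and contains the ranges of $\pi(\psi(a))$ and $\pi(G)$. Since $\pi(e)$ vanishes on $H$, so does $\pi(a')$. It follows that $\pi(r)=0$, so $\pi(G)=0$, and that $\pi(b)\le t$ on $H$. As $\pi(b)$ is injective on $H$, it equals $t$ there.

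Suppose that $H\ne0$. Then $\pi(c)$ annihilates a nonzero vector of $H$: take any vector if $\pi(c)=0$, and one in the range of $\pi(c_2)$ otherwise. So $t$ is an eigenvalue of $\pi(a)$, and $\|\pi(c)\|=t$. This contradicts $b\ge3c/2$. Hence $H=0$. Therefore $\pi(a)\in\Her(\pi(a'))$, and $\pi((1-e)_+a)=0$.

(ii) Modulo $J$, the element $a'\sim a$ has a spectral gap at zero, hence so does its summand $r$. Thus the image of $r$ is equivalent to a projection $p$ with soft class. Every dimension function takes the value $0$ or $\infty$ on $p$, so $2[p]\le[p]$ by (P1), and $p=0$ by finiteness. Thus $G\in J$. Since $c$ annihilates $(t/2-a)_+$, the ideal $J$ contains $G(t/2-a)_+=a(t-a)_+(t/2-a)_+$, which generates $I_{t/2}$.
\end{proof}

\section{The Support Map}\label{sec:support}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Let $X$ be the closed unit ball of $\mathbb R^k$, where $k\ge0$. Let $b:\partial X\to S_a$ and $q=(q_t):X\to P_a$ be continuous, with $q=\sigma b$ on $\partial X$. We construct $g:X\to S_a$ such that $g(s)\in\Her(b(s))$ on $\partial X$ and $\sigma g$ is homotopic to $q$ relative to $\partial X$. This suffices: the segment from $g(s)$ to $b(s)$ lies in a single fiber of $\sigma$, so attaching it along a collar makes $g$ an extension of $b$.

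Choose $h\in A_+$ such that $\Her(h)$ contains $a$ and its image in $A_t$ contains $q_t(X)$ for all $t$. This is possible because $q_t(X)$ is separable and it is enough to consider $t=1/n$. Extend $b$ to a map $X\to A_+$ and put $f(s)=b(s)+(1-|s|)h$. Then $a\precsim f(s)$ for all $s$. Write $C=C(X,A)$, and read ``modulo $I_t$'' as ``modulo $C(X,I_t)$''. Call a map $q':X\to P_a$ \emph{admissible} if $q'_t\in\Her(f)$ modulo $I_t$ for all $t$. By Dini's theorem this can be checked pointwise, so $q$ is admissible. By (F), every admissible map equals $\sigma b$ on $\partial X$.

We inductively construct numbers $t_n\searrow0$, positive elements $e_n\in\bigcup_{\delta>0}\Her((a-\delta)_+)$, elements $x_n\in\overline{fC}$, and admissible maps $q^n$ such that:
\begin{enumerate}[label=(\alph*)]
\item $I_{t_n}\subseteq I(a,e_n)$ and $(a-8t_n)_+\precsim(e_n-1)_+$.
\item $x_n$ is $e_n$-injective, and $q^n_{t_n}x_n=x_n$ modulo $I_{t_n}$.
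\item $x_n(e_n-1)_+\in\overline{x_{n+1}(e_{n+1}-1)_+C}$.
\item $q^n$ and $q^{n+1}$ are joined by a homotopy of admissible maps that is stationary in the coordinates $t\ge t_n$.
\end{enumerate}
Start with $t_0>\|a\|$, $e_0=x_0=0$, and $q^0=q$.

Given stage $n$, choose $t$ with $0<4t<t_n$ and $e_n\in\Her((a-4t)_+)$. Let $a'$ be given by Lemma~\ref{lem:shrink}, and put $t_{n+1}=t/2$. Since $X$ is contractible, there is $v\in C(X,A_{t_{n+1}})$ with $v^*v=p_{t_{n+1}}$ and $vv^*=q^n_{t_{n+1}}$. Modulo $I_{t_n}$, the element $a'$ is invertible in $B_{t_n}$, and $v^*x_n$ is an $e_n$-injective element of $\overline{a'C}$. As $I_{t_n}\subseteq I(a',e_n)$, Proposition~\ref{prop:lift}(i), with $a'$ in place of both $a$ and $f$, lifts $v^*x_n$ to an $e_n$-injective $z\in\overline{a'C}$.

Let $\psi$ be $0$ on $[0,\delta]$, $1$ on $[2\delta,\infty)$, and linear in between. For small $\delta$, the following statements hold with $a''=a'$:
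\[\psi(a'')z\text{ is $e_n$-injective},\qquad\psi(a'')=p_{t_n}\text{ modulo }I_{t_n},\qquad[(a-4t)_+]\ll[(a''-\delta)_+].\]
They persist for $a''=\phi(a)a'\phi(a)$, where $0\le\phi\le1$ vanishes near zero and equals $1$ outside a sufficiently small neighborhood of zero. For this $a''$, put $z'=\psi(a'')z$ and $e_{n+1}=a''/\delta$. Modulo $I(a,e_{n+1})$, the element $\min\{e_{n+1},1\}$ is a unit for $\Her(a)$, so there $[a]$ is compact and $a\sim e_{n+1}\precsim a'$. Lemma~\ref{lem:shrink}(ii) now gives (a) at stage $n+1$.

By Proposition~\ref{prop:lift}(i), $v$ lifts to an $e_{n+1}$-injective $x'\in\overline{fC}$. Since $(1-e_{n+1})_+z'=0$, we have $z'^*x'^*x'z'\ge\mu z'^*z'$ for some $\mu>0$. Thus $x'z'$ is $e_n$-injective, and it equals $vv^*x_n=x_n$ modulo $I_{t_n}$. Proposition~\ref{prop:lift}(ii), with $I=I_{t_n}$, provides $U$ such that
\[Ux'z'(e_n-1)_+=x_n(e_n-1)_+.\]
Put $x_{n+1}=Ux'$, and let each coordinate of $q^{n+1}$ be the support projection of the corresponding coordinate of $Uq^nU^*$. Then (b) holds, and (c) follows from $z'\in\overline{(e_{n+1}-1)_+C}$. The path from $1$ to $U$ gives (d), completing the induction.

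The homotopies in (d) concatenate to a homotopy, relative to $\partial X$, from $q$ to the map $q^\infty$ given by $q^\infty_t=q^n_t$ for $t\ge t_n$. Set $g_n=x_n(e_n-1)_+x_n^*$ and
\[g=\sum_{n}2^{-n}(1+\|g_n\|)^{-1}g_n\in\Her(f).\]
The algebras $\Her(g_n)$ increase by (c), and $g_n(s)\sim(e_n-1)_+$ by (b). Hence (a) gives $[g(s)]=\sup_n[g_n(s)]=[a]$. Modulo $I_t$, we have $q^\infty_tg_n=g_n$ for large $n$, and therefore for all $n$. By (F), $\sigma g=q^\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:K}]
Fix $t$ and write $p=p_t$ and $B=B_t$. Let $V$ be the space of all $x\in A_tp$ with $x^*x$ invertible in $B$. We claim that $V$ is weakly contractible. A map from the boundary of a ball $X$ into $V$ takes values in $\overline{f'A_t}p$ for some $f'\in(A_t)_+$ dominating the image of $f$. Extend it radially to $X$. Now apply Proposition~\ref{prop:lift}(i) in $A_t\otimes\K$, with $(p\oplus c,\,p\oplus0,\,f')$ in place of $(a,e,f)$. Here $J$ consists of the functions that vanish on $\partial X$ and take values in the ideal generated by $c$, which contains $p$. Multiplying the result on the right by $p$ gives an extension $X\to V$.

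Taking range projections makes $V$ a principal $\GL_1(B)$-bundle over $P_t$. Thus $P_t$ is path-connected and $\pi_k(P_t)\cong\pi_{k-1}(\GL_1(B))$. The same argument, with $c=p$ and $f'=p\otimes1_n$, shows that the left invertible columns in $B^n$ form a weakly contractible space for $n\ge2$. The last-column fibration (see \cite{Rieffel}) then shows that $\GL_{n-1}(B)\to\GL_n(B)$ is a weak equivalence. Hence $\pi_k(P_t)\cong K_k(B_t)$ for $k\ge1$, naturally in $t$.

Homotopies of projections lift along surjective $*$-homomorphisms, so $(P_{1/n})_n$ is a tower of Serre fibrations with limit $P_a$. The corollary follows from Theorem~\ref{thm:support} and the Milnor exact sequence of this tower \cite[Theorem~IX.3.1]{BK}.
\end{proof}

\section{Two Examples}\label{sec:examples}

Both algebras below are $\Z$-stable, hence pure \cite{Rordam}. The first uses the classical mapping telescope, and it shows that simplicity cannot be omitted from the theorem of \cite{OT2}.

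\begin{proposition}
There is a unital, separable, nuclear, and pure $\Cstar$-algebra with a Cuntz class that has uncountably many path components.
\end{proposition}

\begin{proof}
Let $W$ be the infinite mapping telescope of the degree-two map of the circle, and let $Y$ be its one-point compactification. The algebra $A=M_2(C(Y,\Z))$ is balanced by Proposition~\ref{prop:balanced}. Let $\phi\in C_0(W)$ be strictly positive. Corollary~\ref{cor:K} applies to $a=\operatorname{diag}(\phi,0)$, with $c=a$ and $f=1$. Here $B_t=C(\{\phi\ge t\},\Z)$, and the sets $\{\phi\ge t\}$ are cofinal with the finite subtelescopes. Therefore
\[\pi_0(S_a)\cong\limone\bigl(\mathbb Z\xleftarrow{\,2\,}\mathbb Z\xleftarrow{\,2\,}\cdots\bigr),\]
which is the quotient of the $2$-adic integers by $\mathbb Z$.
\end{proof}

\begin{proposition}
There are a separable, nuclear, and pure $\Cstar$-algebra $A$ and $a\in A_+$ for which the support map is defined and continuous but is not a weak homotopy equivalence.
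\end{proposition}

\begin{proof}
Let $S$ be the unilateral shift, let $E\subseteq B(\ell^2)\oplus B(\ell^2)$ be generated by $\K\oplus\K$ and $(S,S^*)$, and put $A=E\otimes\Z\otimes\K$. Choose $k\in\Z_+$ with spectrum $[0,1]$, and let $\rho$ be its rank with respect to the trace. Set $p=1\otimes1\otimes e_{11}$ and $a=p+(e_{11},e_{11})\otimes k\otimes e_{22}$. For $t\le1$ we have $I_t=I:=(\K\oplus\K)\otimes\Z\otimes\K$. The quotient $A/I=C(\mathbb T,\Z)\otimes\K$ is pure and balanced. Hence $\sigma$ is defined and continuous, and $\pi_1(P_a)\cong K_1(B_1)\cong\mathbb Z$ by the proof of Corollary~\ref{cor:K}. We show that $\sigma$ induces zero on $\pi_1$.

The two coordinates of $E$ give homomorphisms of $A$ into the semifinite factor $B(\ell^2)\bar\otimes\mathcal R\bar\otimes B(\ell^2)$, where $\mathcal R$ is the tracial closure of $\Z$. Both map $I$ into the ideal generated by the finite projections. Let $\operatorname{ind}_1$ and $\operatorname{ind}_2$ be the corresponding Breuer indices for operators between corners \cite[Section~3]{CPRS}. Suppose that $b\in S_a$ and that $v\in A/I$ is a partial isometry from $p$ to $\sigma(b)$. Lift $v$ to $x\in A$ and define
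\[r_i(b,v)=\lim_{\eps\to0}\ -\operatorname{ind}_i\bigl(\chi_{(\eps,\infty)}(b)\,x\,p\bigr)\in(-\infty,\infty],\]
where the operator acts from $p$ to $\chi_{(\eps,\infty)}(b)$. The limit is increasing. If $v$ is a unitary of $B_1$ with $K_1$-class $n$, then
\begin{equation}\label{eq:index}
(r_1,r_2)(a,v)=(\rho+n,\rho-n).
\end{equation}

The index is additive and locally constant, and it is nonpositive on injective operators. If $\|b'-b\|<\eps/2$, then $\chi_{(\eps/2,\infty)}(b')$ is injective on the range of $\chi_{(\eps,\infty)}(b)$. Thus each $r_i$ is lower semicontinuous in $(b,v)$. Embedding cut-downs of $b$ into $\Her(a)$ by (C2) and using \eqref{eq:index} gives $r_1+r_2\le2\rho$. Embedding cut-downs of $a$ into $\Her(b)$ gives, for each $\rho'<\rho$, an integer $n$ with $r_1\ge\rho'+n$ and $r_2\ge\rho'-n$. Therefore $r_1+r_2=2\rho$ and $r_1\in\rho+\mathbb Z$. It follows that $r_1$ is continuous, and hence locally constant.

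Given a loop $(b_s)$ in $S_a$ based at $a$, choose a path of partial isometries $v_s$ from $p$ to $\sigma(b_s)$ with $v_0=p$. Then $r_1(a,v_1)=\rho$, so $[v_1]=0$ in $K_1(B_1)$ by \eqref{eq:index}. This is the class of the loop $(\sigma(b_s))$ in $\pi_1(P_a)$.
\end{proof}

\end{document}
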